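\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.6cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\tZ}{\widetilde{Z}}
\newcommand{\tN}{\widetilde{N}}
\newcommand{\tg}{\widetilde{g}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{teo}{Theorem}[section]
\newtheorem{pro}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{A direct proof of the correspondence between flat fronts\\
and Ribaucour pairs of minimal surfaces}
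\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An elementary proof is given of the theorem of Mart\'{\i}nez, Roitman and
Tenenblat that relates flat fronts in $\HH^3$ to Ribaucour pairs of minimal
surfaces in $\R^3$. The two surfaces are the primitives of two 1-forms written
in terms of the front and its normal. A single equation expresses the flatness
of the front and the minimality of the surfaces, and makes the forms closed.
Neither transformation theory nor a representation theorem for flat fronts is
used, and umbilics need no separate treatment. The description of these pairs
by a complex Riccati equation is recovered as well.
\end{abstract}

\noindent 2020 {\it Mathematics Subject Classification}: 53A10, 53A35, 53C42

\noindent {\it Keywords:} Flat fronts, minimal surfaces, Ribaucour
transformations, mixed area.

\section{Introduction}

Flat fronts in hyperbolic space $\HH^3$ can be described by holomorphic data
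\cite{GMM,KUY}, and so can minimal surfaces in $\R^3$ \cite{O}. Mart\'{\i}nez,
Roitman and Tenenblat \cite{MRT} showed that this is more than an analogy. A
flat front that is not totally umbilical determines a normalized Ribaucour pair
of minimal surfaces, and every such pair comes from a flat front. It follows
that the transformations of minimal surfaces studied in \cite{Bi,CFT} are
governed by a complex Riccati equation.

We know of two proofs. The one in \cite{MRT} combines the holomorphic
representation of flat fronts, a curvature formula involving support functions,
and earlier results on Bianchi's system for minimal Ribaucour transforms.
Hertrich-Jeromin and Honda \cite{HH} found a shorter one, which is also the
approach followed in the recent paper \cite{TY}. It treats minimal surfaces as
isothermic surfaces. It rests on the quaternionic Riccati equation of the
Darboux transformation, its M\"obius invariance, permutability with the
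Christoffel and Goursat transformations, and the description of flat fronts by
curved flats.

The proof given here needs none of these tools. Let $\bX$ be a front in
$\HH^3\subset\LL^4$ with normal $\bN$, and let $a_\pm$ be the time coordinates
of the null vectors $A_\pm=\bX\pm\bN$. We consider the $\R^3$-valued 1-forms
\[
\theta_\pm=A_\pm\,da_\mp-a_\pm\,dA_\mp .
\]
The front is flat when $dA_+\wedge dA_-=0$. This equation makes $\theta_\pm$
closed, and it also says that their primitives are minimal. Bianchi's system
turns out to be the equation $dZ=\theta_+$ in different letters, so both
directions of the correspondence are obtained at once. One computation in
stereographic coordinates then supplies the Weierstrass data. From surface
theory we use only the Gauss equation and the classical Weierstrass formula.

Several ingredients have appeared before. The maps $\bX\pm\bN$ underlie the Lie
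geometric treatment of flat fronts by Burstall, Hertrich-Jeromin and Rossman
\cite{BHR}, and flatness is expressed by the vanishing of their mixed area in
\cite{BHR2} and \cite[\S3.1]{DHS}. The idea of producing a minimal surface by
contracting a closed bivector-valued form with a timelike vector is in Pember's
work \cite{P}; our $\theta_+$ is such a contraction of $A_+\wedge dA_-$. The
differential equation in \eqref{system} below occurs in the proof of
\cite[Theorem 3.3]{MRT}. What we contribute is the identification of Bianchi's
system with $dZ=\theta_+$ and the short proof that results.

Section \ref{s2} introduces $\theta_\pm$ and makes this identification. Section
\ref{s3} proves Theorems 3.2 and 3.3 and Corollary 3.4 of \cite{MRT}, under the
same numbers; from that paper we take only definitions. Section \ref{s4}
contains three examples, two of which show how the wording of the corollary has
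to be understood. Section \ref{s5} closes with some remarks.

\section{A construction in the light cone}\label{s2}

Throughout, $\Sigma$ is a connected surface. We write $\LL^4=\R\times\R^3$ for
Minkowski space, $v_0$ for the time coordinate of $v$, and $\ip{\cdot}{\cdot}$
for the Lorentz product, extended complex bilinearly when necessary. We identify
$\R^3$ with $\{v_0=0\}$ and put $\HH^3=\{\ip{v}{v}=-1,\ v_0>0\}$. Stereographic
projection $\Pi$ is given by
$\Pi^{-1}(z)=(2\re z,\,2\im z,\,|z|^2-1)/(1+|z|^2)$.

A \emph{frontal} is a smooth map of $\Sigma$ into $\HH^3$ or $\R^3$ together
with a smooth unit normal field. It is a \emph{front} if the map and its normal
together form an immersion.

\subsection{Two 1-forms attached to a frontal in $\HH^3$}

For a frontal $\bX$ in $\HH^3$ with normal $\bN$, write
\begin{equation}\label{A}
A_\pm=\bX\pm\bN=a_\pm(1,N_\pm),\qquad a_\pm>0,\quad N_\pm\in\Sp^2 .
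\end{equation}
The \emph{hyperbolic Gauss maps} are $G_\pm=\Pi\circ N_\pm$. Two maps
$A_\pm=a_\pm(1,N_\pm)$ come from a frontal exactly when
\begin{equation}\label{frontal}
\ip{A_+}{A_-}=-2,\qquad \ip{A_+}{dA_-}=0 ,
\end{equation}
and the parallel frontals correspond to $e^{\pm t}A_\pm$, $t\in\R$. If
$\bX=(r,\mathbf x)$, the \emph{associated frontals} of \cite{MRT} are the
envelopes of the spheres with center $\mathbf x$ and radius $r$, namely
\[
\cX^\pm=\mathbf x-rN_\pm=\tfrac12a_\mp(N_\mp-N_\pm)
=\tfrac12\bigl(A_\mp-a_\mp(1,N_\pm)\bigr).
\]
We define
\[
\theta_\pm=A_\pm\,da_\mp-a_\pm\,dA_\mp,\qquad
D=a_-A_+-a_+A_-=a_+a_-(N_+-N_-).
\]
These take values in $\R^3$. The product rule and $\ip{A_+}{A_+}=0$ give the
following identities, which do not depend on \eqref{frontal}:
\begin{equation}\label{ids}
\theta_+-\theta_-=dD,\qquad
2\,d\cX^\pm=-a_\pm^{-1}\theta_\pm-a_\mp\,dN_\pm,\qquad
\ip{\theta_+}{N_+}=-\ip{A_+}{dA_-}.
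\end{equation}

The \emph{mixed area} of two vector-valued 1-forms is the bivector-valued 2-form
\[
(\alpha\wedge\beta)(u,v)=\alpha(u)\wedge\beta(v)-\alpha(v)\wedge\beta(u).
\]
It is symmetric in $\alpha$ and $\beta$. An immersion $Z$ in $\R^3$ with normal
$N$ and mean curvature $H$ satisfies $dZ\wedge dN=-H\,dZ\wedge dZ$, so it is
minimal exactly when $dZ\wedge dN=0$. We set
\[
\cM=dA_+\wedge dA_-=d\bX\wedge d\bX-d\bN\wedge d\bN .
\]

\begin{lem}\label{key}
For every frontal $\bX$ in $\HH^3$ the following hold.
\begin{itemize}
\item[(a)] $\|\theta_\pm\|=a_+a_-\|dN_\mp\|$, and the pairs
$(\theta_\pm,dN_\pm)$ and $(dN_+,dN_-)$ have the same kernel as $(d\bX,d\bN)$.
\item[(b)] $\theta_+\wedge dN_+=0$ if and only if $\cM=0$.
\item[(c)] If $\cM=0$, then $\theta_+$ is closed.
\end{itemize}
\end{lem}

\begin{proof}
By \eqref{frontal}, $dA_+$ and $dA_-$ take values in the spacelike plane
$P=\{A_+,A_-\}^\perp$. Since $(1,N_\pm)$ is null and orthogonal to $P$, the map
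$\pi_\pm(v)=v-v_0(1,N_\pm)$ sends $P$ isometrically into $\R^3$. Now (a) and (b)
follow from
\begin{equation}\label{proj}
\theta_\pm=-a_\pm\,\pi_\pm(dA_\mp),\qquad dN_\pm=a_\pm^{-1}\,\pi_\pm(dA_\pm).
\end{equation}
For (c), note that $d\theta_+=dA_+\wedge da_--da_+\wedge dA_-$ is the image of
$\cM$ under the linear map $v\wedge w\mapsto w_0v-v_0w$.
\end{proof}

\subsection{Ribaucour pairs}

We recall the terminology of \cite{MRT}. Let $Z,\tZ$ be frontals in $\R^3$ whose
normals $N=\Pi^{-1}\circ g$ and $\tN=\Pi^{-1}\circ\tg$ differ at every point.
They \emph{envelope a congruence of spheres} if $Z+\tau N=\tZ+\tau\tN$ for a
function $\tau$. The pair is \emph{Ribaucour integrable} if, in addition,
$\re\bigl(d\tg/(\tg-g)\bigr)$ has no periods. Periods are always taken along
loops that avoid the poles. Functions $(\rho,\phi)$ are \emph{Ribaucour data} of
the pair if some nowhere vanishing frontal $\cX$ with normal $N$ satisfies
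\[
\rho=\ip{\cX}{N},\quad d\phi=\ip{\cX}{dZ},\quad
\tZ=Z-\frac{2\phi}{\|\cX\|^2}\cX,\quad \tN=N-\frac{2\rho}{\|\cX\|^2}\cX .
\]
Such data are unique up to a common constant factor. Indeed,
$\cX=\lambda(N-\tN)$, the condition $\ip{d\cX}{N}=0$ fixes $d\lambda/\lambda$,
and $\cX$ fixes $\rho$ and $\phi$.

A \emph{minimal surface} will mean a conformal minimal immersion, possibly with
isolated branch points. It has \emph{Weierstrass data} $(\omega,g)$ if
\[
dZ=\re\bigl(\Phi(g)\,\omega\bigr),\qquad
\Phi(z)=\bigl(\tfrac12(1-z^2),\ \tfrac i2(1+z^2),\ z\bigr),
\]
with $g$ meromorphic and $\Phi(g)\omega$ holomorphic. Its normal is then
$N=\Pi^{-1}\circ g$.

For a nonplanar minimal immersion $Z$ and a constant $c\ne0$, Bianchi's system
for nowhere vanishing functions $\rho,\phi$ is
\begin{equation}\label{bianchi}
d\rho=\ip{\nabla\phi}{dN},\qquad
\operatorname{Hess}\phi=c\rho\,I+(\rho-c\phi)\,II,\qquad
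\|\nabla\phi\|^2+\rho^2=2c\rho\phi ,
\end{equation}
where $II=-\ip{dZ}{dN}$. With $\cX=\nabla\phi+\rho N$, the transform of $Z$ is
$\tZ=Z-\cX/(c\rho)$, with normal $\tN=N-\cX/(c\phi)$. The pair is called
normalized if $2c=1$, which can be arranged by multiplying $Z$, $\tZ$ and $\phi$
by $2c$.

The first two equations in \eqref{bianchi} are the normal and tangential parts
of $d\cX=c(\rho\,dZ+\phi\,dN)$. For $2c=1$ the system therefore reads
\begin{equation}\label{system}
\ip{\cX}{N}=\rho,\qquad \|\cX\|^2=\rho\phi,\qquad 2\,d\cX=\rho\,dZ+\phi\,dN .
\end{equation}
Conversely, let $(\cX,\rho,\phi)$ solve \eqref{system}. Differentiating the
first two equations gives $d\rho=\ip{\cX}{dN}$ and then $d\phi=\ip{\cX}{dZ}$.
Hence $\cX=\nabla\phi+\rho N$ wherever $Z$ is immersed. So \eqref{system} is
equivalent to \eqref{bianchi} with $2c=1$, and it makes sense at branch points
too.

\begin{defi}
A \emph{minimal normalized Ribaucour pair} $(Z,\tZ)$ consists of a nonplanar
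minimal surface $Z$ that is a front (for instance, an immersion) and its
transform
\[
\tZ=Z-\frac2\rho\,\cX,\qquad \tN=N-\frac2\phi\,\cX
\]
by a solution of \eqref{system} with $\rho\phi\neq0$.
\end{defi}

We do not assume that $\tZ$ is minimal or that the pair is Ribaucour integrable;
both facts will be proved. The functions $(\rho,\phi)$ are Ribaucour data of the
pair, and by uniqueness all its Ribaucour data solve \eqref{system}. Since
$\rho\phi>0$, we may and shall take $\rho,\phi<0$. The opposite sign would only
replace $\bX$ by $-\bX$ below.

\begin{pro}\label{dict}
Let $Z$ be a frontal in $\R^3$ with normal $N$. The substitution
\[
\rho=-1/a_+,\qquad \phi=-a_-,\qquad \cX=\cX^+,\qquad N=N_+,\qquad \tN=N_-
\]
is a bijection between the solutions of \eqref{system} with $\rho,\phi<0$ and
the frontals in $\HH^3$ with $N_+=N$ and $\theta_+=dZ$. Moreover $\tZ=Z-D$ and
$d\tZ=\theta_-$.
\end{pro}

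\begin{proof}
For a solution of \eqref{system}, $\tN=N-2\cX/\phi$ is a unit vector. So,
starting from either side, we have maps $A_\pm=a_\pm(1,N_\pm)$ and
$\cX=\frac\phi2(N_+-N_-)=\cX^+$. This expression and \eqref{ids} give
\[
\ip{\cX}{N}=-\tfrac12\rho\,\ip{A_+}{A_-},\qquad
\|\cX\|^2=\phi\,\ip{\cX}{N},\qquad
2\,d\cX=\rho\,\theta_++\phi\,dN .
\]
Thus \eqref{system} says precisely that $\ip{A_+}{A_-}=-2$ and $\theta_+=dZ$.
The remaining condition in \eqref{frontal} is then automatic, because
$\ip{A_+}{dA_-}=-\ip{dZ}{N}=0$. Finally $2\cX/\rho=D$, so $\tZ=Z-D$ and
$d\tZ=\theta_+-dD=\theta_-$.
\end{proof}

\section{Flat fronts and normalized Ribaucour pairs}\label{s3}

\subsection{Flat fronts and their Gauss maps}

As in \cite{KUY}, a front in $\HH^3$ is \emph{flat} if, near each point, some
parallel front is a flat immersion. An immersion with principal curvatures
$k_1,k_2$ has Gauss curvature $k_1k_2-1$, and
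\[
\cM=(1-k_1k_2)\,d\bX\wedge d\bX .
\]
Parallel fronts have the same $\cM$, so every flat front has $\cM=0$. At a
regular point of a flat front, $k_1=k_2$ means that $dA_+=0$ or $dA_-=0$, and
this condition also defines the umbilics at singular points.

To compute in stereographic coordinates we use
\[
\nu(z,w)=\bigl(1+z\bar w,\ z+\bar w,\ -i(z-\bar w),\ z\bar w-1\bigr).
\]
This vector is affine in $z$, its conjugate is $\nu(w,z)$, and
$\nu(z,z)=(1+|z|^2)(1,\Pi^{-1}z)$. Expanding the products gives
\begin{align}
\ip{\nu(z,w)}{\nu(z',w')}&=-2(z-z')\overline{(w-w')},\label{nu1}\\
\nu_0(z,w)\,\nu(z,z)-\nu_0(z,z)\,\nu(z,w)&=2\,\overline{(z-w)}\,\Phi(z).
\label{nu2}
\end{align}
Where $G_+$ and $G_-$ are finite, write $A_\pm=q_\pm\,\nu(G_\pm,G_\pm)$ and put
\begin{equation}\label{omega}
\sigma_\pm=\frac{dG_\pm}{G_\pm-G_\mp},\qquad
\omega_\pm=\frac{4\,dG_\mp}{(G_+-G_-)^2}.
\end{equation}
By \eqref{nu1}, $\ip{A_\pm}{\nu(w,w)}=-2q_\pm|G_\pm-w|^2$. Differentiating with
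$w$ fixed and then setting $w=G_\mp$, we see that \eqref{frontal} is equivalent
to
\begin{equation}\label{q}
q_+q_-|G_+-G_-|^2=1,\qquad d\log q_\pm=-2\re\sigma_\pm .
\end{equation}
Given the first equation, the two choices of sign in the second are equivalent.
Near any given point, both Gauss maps can be made finite by a rotation of
$\R^3$, which changes them by a common M\"obius transformation.

\begin{lem}\label{coord}
Let $\bX$ be a frontal in $\HH^3$. Where $G_+$ and $G_-$ are finite,
\begin{itemize}
\item[(a)] $\theta_\pm=\re\bigl(\Phi(G_\pm)\,\omega_\pm\bigr)$;
\item[(b)] $\cM=0$ if and only if $dG_+\wedge dG_-=0$.
\end{itemize}
If $\bX$ is a front and $\cM=0$, then $\bX$ is flat, and $\Sigma$ has a unique
complex structure for which $G_+$ and $G_-$ are meromorphic.
\end{lem}

\begin{proof}
Since $\nu$ is affine in $z$, \eqref{q} gives
\[
dA_\pm=2q_\pm\re\Bigl(\bigl((G_\pm-G_\mp)\,\partial_z\nu-\nu\bigr)
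(G_\pm,G_\pm)\,\sigma_\pm\Bigr)
=-2q_\pm\re\bigl(\nu(G_\mp,G_\pm)\,\sigma_\pm\bigr).
\]
Inserting this in the definition of $\theta_\pm$ and using \eqref{nu2} and
\eqref{q}, we get (a):
\[
\theta_\pm=-4q_+q_-\re\bigl(\overline{(G_\pm-G_\mp)}\,\Phi(G_\pm)\,
\sigma_\mp\bigr)=\re\bigl(\Phi(G_\pm)\,\omega_\pm\bigr).
\]
With $e=\nu(G_+,G_-)$, the same formula for $dA_\pm$ yields
\[
\cM=2i\,q_+q_-\,(\bar e\wedge e)\,\im(\sigma_+\wedge\sigma_-).
\]
Here $\bar e\wedge e\ne0$, since $\ip{e}{e}=0\ne\ip{e}{\bar e}$. Also
$\sigma_+\wedge\sigma_-=-dG_+\wedge dG_-/(G_+-G_-)^2=d\sigma_+$, whose real part
vanishes by \eqref{q}. This proves (b).

Now let $\bX$ be a front with $\cM=0$. At each point $dG_+$ and $dG_-$ are
linearly dependent over $\C$ by (b), and have no common kernel by Lemma
\ref{key}(a). So one of them is injective. The corresponding Gauss map is a
local chart, in which the other satisfies the Cauchy--Riemann equations. These
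charts define the complex structure. By \eqref{proj}, one of $dA_\pm$ is
injective too. Hence the parallel front $\frac12(e^tA_++e^{-t}A_-)$ is immersed
near the point for a suitable $t$, and it is flat there because $\cM=0$.
\end{proof}

In particular, a flat front is totally umbilical exactly when one of its Gauss
maps is constant.

\subsection{The correspondence}

\begin{teo}\label{direct}
Let $\bX:\Sigma\to\HH^3$ be a flat front that is not totally umbilical, and let
$\omega_\pm$ be as in \eqref{omega}. Then $(\omega_+,G_+)$ and $(\omega_-,G_-)$
are the Weierstrass data of a minimal normalized Ribaucour pair $(Z^+,Z^-)$,
defined on a cover of $\Sigma$ by
\[
Z^+=\int\theta_+,\qquad Z^-=Z^+-D .
\]
This pair is Ribaucour integrable, with data $(-1/a_+,-a_-)$. The branch points
of $Z^\pm$ are those of $G_\mp$.
\end{teo}

\begin{proof}
By Lemma \ref{key}(c), $\theta_+$ has a primitive $Z^+$ on a cover of $\Sigma$,
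and $dZ^-=\theta_-$ by \eqref{ids}. Lemma \ref{coord} gives
$2\,\partial Z^\pm=\Phi(G_\pm)\omega_\pm$ away from the poles of the Gauss maps.
These holomorphic forms extend across the poles because $Z^\pm$ are smooth. So
$Z^\pm$ are minimal surfaces with the stated Weierstrass data, and they are
nonplanar since neither Gauss map is constant. By Lemma \ref{key}(a) they are
fronts, with the stated branch points.

By Proposition \ref{dict}, $(Z^+,Z^-)$ is a normalized pair with data
$(-1/a_+,-a_-)$. It is Ribaucour integrable because
$Z^+-a_+a_-N_+=Z^--a_+a_-N_-$ and $\re\sigma_-=-\frac12\,d\log q_-$ has no
periods.
\end{proof}

\begin{teo}\label{converse}
Let $(Z,\tZ)$ be a minimal normalized Ribaucour pair on $\Sigma$, with normals
$N,\tN$ and Ribaucour data $(\rho,\phi)$. Then
\[
\bX=-\frac1{2\rho}(1,N)-\frac\phi2(1,\tN)
\]
is a flat front, not totally umbilical, with hyperbolic Gauss maps
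$G_+=\Pi\circ N$ and $G_-=\Pi\circ\tN$. Its associated frontals are fronts,
given by
\[
\cX^+=\nabla\phi+\rho N,\qquad
\cX^-=-\frac{\widetilde\nabla\rho}{\rho^2}+\frac1\phi\,\tN ,
\]
where $\nabla$ and $\widetilde\nabla$ are the gradients for the metrics of $Z$
and $\tZ$, and the right-hand sides are extended continuously to branch points.
The Weierstrass data of $Z$ and $\tZ$ are $(\omega_+,G_+)$ and $(\omega_-,G_-)$.
\end{teo}

\begin{proof}
By Proposition \ref{dict}, $\bX$ is a frontal with these Gauss maps, and
$\theta_+=dZ$, $\tZ=Z-D$. Since $Z$ is a minimal front, Lemma \ref{key}(a),(b)
shows that $\bX$ is a front with $\cM=0$. It is therefore flat. Neither $dZ$ nor
$dN$ vanishes identically, so neither Gauss map is constant, again by Lemma
\ref{key}(a). Thus $(Z,\tZ)$ is the pair of Theorem \ref{direct}, which gives
its Weierstrass data.

We have $\cX^+=\cX=\nabla\phi+\rho N$. Changing the sign of $\bN$ exchanges the
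labels $+$ and $-$. So, by Proposition \ref{dict}, the triple
$(\cX^-,-1/a_-,-a_+)=(\cX^-,1/\phi,1/\rho)$ solves \eqref{system} for $\tZ$.
Hence $\cX^-=\widetilde\nabla(1/\rho)+\tN/\phi$. Finally, by \eqref{ids},
$(d\cX^\pm,dN_\pm)$ has the same kernel as $(\theta_\pm,dN_\pm)$, so $\cX^\pm$
are fronts.
\end{proof}

\subsection{The Riccati equation}

\begin{cor}\label{riccati}
Let $Z:\Sigma\to\R^3$ be a nonplanar minimal immersion with Weierstrass data
$(\omega,g)$ and normal $N$. Let $k\ne0$ be real, and let $h$ be a meromorphic
solution of
\begin{equation}\label{ric}
dh=kh^2\omega-dg .
\end{equation}
Put $\tg=g+h$, $\tN=\Pi^{-1}\circ\tg$ and $\widetilde\Sigma=\{N\ne\tN\}$; this
is the set $\{h\neq0\}$ without the common poles of $g$ and $\tg$. Then
\begin{equation}\label{tZ}
\tZ=Z-\frac{N-\tN}{k\,\|N-\tN\|^2}
\end{equation}
is a minimal surface on $\widetilde\Sigma$ with Weierstrass data
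$\bigl(dg/(kh^2),\,g+h\bigr)$, branched only at the umbilics of $Z$. The pair
$(Z,\tZ)$ is Ribaucour integrable if and only if $\re(dg/h)$ has no periods, and
in that case $(4kZ,4k\tZ)$ is a normalized pair.

Conversely, suppose that $Z$ and a minimal surface $\tZ$ have Weierstrass data
on the same Riemann surface, have everywhere distinct normals, and envelope a
congruence of spheres. Then $\tZ$ is obtained in this way. This applies in
particular to every pair given by \eqref{bianchi}.
\end{cor}

The integrability statement and the Weierstrass data are those of
\cite[Corollary 3.4]{MRT}. Formula \eqref{tZ} and the converse for Darboux pairs
are in \cite[Corollaries 3.1 and 3.3]{HH}.

\begin{proof}
Take any two meromorphic functions $G_+=g$ and $G_-=\tg$ with distinct values at
every point. Near each point, after a rotation, $\sigma_+$ is holomorphic, so
\eqref{q} has a solution, unique up to $A_\pm\mapsto e^{\pm t}A_\pm$. This gives
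a frontal $\bX$ on the universal cover, with $\cM=0$ by Lemma \ref{coord}(b). It
descends exactly when $\re\sigma_+$ has no periods. In any case
$D=4(N-\tN)/\|N-\tN\|^2$ by \eqref{frontal}, so $D$ is single valued.

Suppose that \eqref{ric} holds. Then $h\not\equiv0$ because $dg\not\equiv0$, and
we construct $\bX$ over $\widetilde\Sigma$. Equation \eqref{ric} says that
$\omega_+=4k\omega$, so $\theta_+=4k\,dZ$. By Lemma \ref{key}(a), $\bX$ is a
front and neither Gauss map is constant. Theorem \ref{direct} with $Z^+=4kZ$
gives $Z^-=4k\tZ$, so $\tZ$ has Weierstrass data $(\omega_-/4k,\tg)$, as
claimed. The surfaces envelope a congruence of spheres by \eqref{tZ}. The period
conditions agree because $\sigma_+=-dg/h$ and $\sigma_++\sigma_-=dh/h$ has
imaginary periods. When they hold, $\bX$ descends to $\widetilde\Sigma$, and so
do the Ribaucour data.

For the converse, let $(\widetilde\omega,\tg)$ be the data of $\tZ$. By
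hypothesis $Z-\tZ=fD$ for a real function $f$. We work where $g$ and $\tg$ are
finite. Applying $2\,\partial$ and using \eqref{ids} and Lemma \ref{coord}(a),
we obtain
\[
\Phi(g)\,(\omega-f\omega_+)-\Phi(\tg)\,(\widetilde\omega-f\omega_-)
=2D\,\partial f .
\]
The vector $\Psi=\bigl(1-g\tg,\ i(1+g\tg),\ g+\tg\bigr)$ is orthogonal to
$\Phi(g)$ and $\Phi(\tg)$, whereas $\ip{\Psi}{N-\tN}=2(g-\tg)\ne0$. Hence
$\partial f=0$, and the real function $f$ is constant. Since $\Phi(g)$ and
$\Phi(\tg)$ are linearly independent, $\omega=f\omega_+$; in particular
$f\neq0$. With $k=1/(4f)$ and $h=\tg-g$, this is \eqref{ric}, and $Z-\tZ=fD$ is
\eqref{tZ}. Pairs given by \eqref{bianchi} satisfy the hypotheses by Theorem
\ref{converse} and a homothety.
\end{proof}

\section{Examples}\label{s4}

\subsection{A geodesic and the catenoid}

Let $\bX=(\cosh u,0,0,\sinh u)$ and $\bN=(0,\cos v,\sin v,0)$. This front is
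singular everywhere, and its parallel fronts are the cylinders around a
geodesic. Both $d\bX$ and $d\bN$ have rank one, so $\cM=0$. Here
$a_\pm=\cosh u$, and integrating $\theta_\pm$ gives
\[
Z^\pm=(\pm\cosh u\cos v,\ \pm\cosh u\sin v,\ -u).
\]
The pair consists of a catenoid and its image under the half-turn about its
axis. The spheres of the congruence touch it along its parallels.

\subsection{Branch points}

Take $G_+=z^2$ and $G_-=1+z$ on the disk $|z|<\frac12$. Then
\[
\omega_+=\frac{4\,dz}{(1+z-z^2)^2},\qquad
\omega_-=\frac{8z\,dz}{(1+z-z^2)^2}.
\]
Thus $Z^+$ is an immersion with an umbilic at $0$, where $Z^-$ has a branch
point. The transformed surface, called an immersion in
\cite[Corollary 3.4]{MRT}, must therefore be allowed such points.

\subsection{Mirror images}

Let $Z$ be a nonplanar minimal immersion with $g$ finite and $\im g>0$. Let
$\tZ,\tN$ be the reflections of $Z,N$ in the plane $x_2=0$. The two surfaces
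envelope a congruence of spheres centered on that plane. We have $\tg=\bar g$
and $\re\bigl(d\tg/(\tg-g)\bigr)=\frac12\,d\log\im g$, so the pair is Ribaucour
integrable. But $\tg-g$ is not meromorphic. Hence the converse in
\cite[Corollary 3.4]{MRT} cannot refer to all Ribaucour integrable pairs of
minimal surfaces. It has to be read as a statement about the pairs given by
\eqref{bianchi}, and Corollary \ref{riccati} covers all of these.

\section{Concluding remarks}\label{s5}

\begin{itemize}
\item The forms $\theta_\pm$ do not change when $\bX$ is replaced by a parallel
front, while the Ribaucour data are multiplied by a constant. For simply
connected $\Sigma$, Theorems \ref{direct} and \ref{converse} thus give a
bijection between parallel families of flat fronts that are not totally
umbilical and normalized pairs up to translation.

\item By \eqref{proj}, $Z^+$ and $Z^-$ have the same second fundamental form
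$\ip{dA_+}{dA_-}$. Their metrics are conformal, so their lines of curvature
correspond, as the classical definition of a Ribaucour transformation requires.

\item The construction of \cite{MRT} passes from the congruence of spheres
$\bX=(r,\mathbf x)$ to a second congruence with minimal envelopes. This step can
now be written explicitly. As a map into $\LL^4$, the second congruence is
$S=Z^\pm-a_\mp A_\pm$. If $s$ is the time coordinate of $\bN$, then
\[
dS=-(a_+\,dA_-+a_-\,dA_+)=2\,(s\,d\bN-r\,d\bX).
\]
\end{itemize}

\end{document}
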